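\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\cs}{c_{1,s}}
\newcommand{\fl}{(-\Delta)^{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[The energy of fractional Allen--Cahn layers: an elementary proof]{The energy of fractional Allen--Cahn layers:\\ an elementary proof of monotonicity and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Es(s)$ be the energy of the increasing solution of $\fl u=u-u^3$ on $\R$ that connects $-1$ to $1$, where $s\in(1/2,1]$. Carballeira, Galant and G\'omez-Serrano showed that $\Es$ is continuous and strictly decreasing, and determined its behavior at both endpoints. Their proof of monotonicity is computer-assisted. We give a short proof of these results that uses no computer. The strict decrease comes from testing the differentiated equation against the derivative of the layer and applying one pointwise inequality between Fourier multipliers. Each endpoint expansion comes from completing a square. We also obtain explicit bounds for $\Es(s)-\frac{1}{\pi(s-1/2)}$ on the whole interval.
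\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The Allen--Cahn equation $-\Delta u=u-u^3$ \cite{AC} describes a diffuse interface between two phases, represented by the zeros $\pm1$ of the potential
\[
W(t)=\tfrac14(1-t^2)^2 .
\]
On large scales its energy is proportional to the area of the interface \cite{Mo,MM}, and the constant of proportionality is the least energy of a one-dimensional transition. The same picture holds when $-\Delta$ is replaced by $\fl$ with $s\in(1/2,1)$, see \cite{SV}. In dimension one the corresponding functionals are
\[
E_s[u]:=\frac{\cs}{4}\iint_{\R\times\R}\frac{(u(x)-u(y))^2}{|x-y|^{1+2s}}\,dx\,dy+\int_\R W(u)\,dx,
\qquad
E_1[u]:=\int_\R\Bigl(\frac12(u')^2+W(u)\Bigr)dx,
\]
where $\cs$ is the constant for which $\fl$ has symbol $|\xi|^{2s}$.

The optimal transition is the \emph{layer} $\Phi_s$, the increasing solution of
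\begin{equation}\label{eq:layer}
\fl\Phi_s=\Phi_s-\Phi_s^3\quad\text{on }\R,\qquad \Phi_s(\pm\infty)=\pm1,\qquad\Phi_s(0)=0 .
\end{equation}
It was constructed by Cabr\'e and Sire \cite{CS2} and by Palatucci, Savin and Valdinoci \cite{PSV}. For $s=1$ it is $\Phi_1(x)=\tanh(x/\sqrt2)$. This paper concerns the function
\[
\Es(s):=E_s[\Phi_s],\qquad s\in(1/2,1].
\]

Several works address the dependence on $s$. The limit $s\to1^-$ was studied in \cite{CS1} for the layers and in \cite{PV} for the optimal profile problem. Picerni \cite{Pi}, with a different normalization, proved that the minimal energy is continuous on $(1/2,1)$ and found its leading behavior as $s\to(1/2)^+$. The most precise description is due to Carballeira, Galant and G\'omez-Serrano \cite{CGG}.

\subsection{Main results}\label{ss:main}

We give a new proof of the two main theorems of \cite{CGG}. The explicit bounds in \eqref{eq:pole} sharpen the $O(1)$ remainder stated there.

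\begin{theorem}[Endpoint asymptotics]\label{thm:asymp}
\leavevmode

\noindent (i) As $s\to1^-$,
\[
\Es(s)=\frac{2\sqrt2}{3}+\kappa_1(1-s)+o(1-s),
\qquad
\kappa_1:=-2\pi\int_0^\infty\frac{\xi^2\log\xi}{\sinh^2(\pi\xi/\sqrt2)}\,d\xi\approx1.073 .
\]

\noindent (ii) As $s\to(1/2)^+$, one has $\Es(s)=\frac{1}{\pi(s-1/2)}+O(1)$. More precisely, the remainder is nondecreasing in $s$, and
\begin{equation}\label{eq:pole}
-\frac4\pi\;\le\;\Es(s)-\frac{1}{\pi(s-1/2)}\;\le\;\frac{2\sqrt2}{3}-\frac2\pi
\qquad\text{for all }s\in(1/2,1].
\end{equation}
\end{theorem}

\begin{theorem}[Continuity and strict decrease]\label{thm:mono}
The energy $\Es$ is finite, continuous and strictly decreasing on $(1/2,1]$. With the convention $\Es(1/2):=+\infty$, it is a decreasing homeomorphism of $[1/2,1]$ onto $[2\sqrt2/3,+\infty]$.
\end{theorem}

In \cite{CGG} the strict decrease is proved by expansions with explicit remainders on $(1/2,0.53]$ and $[0.98,1]$, and by interval arithmetic on a grid of $56$ exponents covering $[0.53,0.98]$. We know of no other proof. The argument below treats all exponents at once. It needs no approximate layers, spectral gaps or fixed points, and it never differentiates $\Es$. Along the way, \cite{CGG} also obtains the $C^1$ regularity of $\Es$ and a second-order expansion at $s=1$. These auxiliary results are not needed here, and we do not reprove them.

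\subsection{Preliminaries}\label{ss:prelim}

Our Fourier transform is $\widehat u(\xi)=\int_\R u(x)e^{-i\xi x}\,dx$. For $s\in(0,1)$ and bounded $u\in C^2(\R)$,
\begin{equation}\label{eq:def}
\fl u(x)=\frac{\cs}{2}\int_\R\frac{2u(x)-u(x+h)-u(x-h)}{|h|^{1+2s}}\,dh,
\qquad
\cs\int_\R\frac{1-\cos h\xi}{|h|^{1+2s}}\,dh=|\xi|^{2s},
\end{equation}
where the second identity fixes $\cs$, see \cite[Section~3]{DPV}.

We rely on two published results about a fixed exponent. Both are also inputs of \cite{CGG}.

\begin{theorem}[Cabr\'e--Sire {\cite[Lemma~2.1 and Theorem~2.4]{CS2}}]\label{thm:CS}
For $s\in(0,1)$, problem \eqref{eq:layer} has exactly one solution with $\Phi_s'>0$. This solution is odd and of class $C^2$.
\end{theorem}

\begin{theorem}[Palatucci--Savin--Valdinoci {\cite[Theorem~2 and Remark~2]{PSV}}]\label{thm:PSV}
For $s\in(1/2,1)$, the energy $E_s[\Phi_s]$ is finite, and $E_s[\Phi_s]\le E_s[u]$ for every continuous $u:\R\to[-1,1]$ with $u(\pm\infty)=\pm1$.
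\end{theorem}

The functional of \cite{PSV}, taken with the potential $(2/\cs)W$, is $(2/\cs)E_s$, so the two minimization problems coincide.

For $s=1$, minimality follows from the classical completion of the square \cite{Bo,MM}. If $u\in C^1(\R)$ satisfies $u(\pm\infty)=\pm1$ and $E_1[u]<\infty$, then $\int_\R(1-u^2)u'\,dx=4/3$, and hence
\begin{equation}\label{eq:square}
E_1[u]=\frac{2\sqrt2}{3}+\frac12\int_\R\Bigl(u'-\frac{1-u^2}{\sqrt2}\Bigr)^2dx .
\end{equation}
The integral vanishes for $u=\Phi_1$, so $\Es(1)=2\sqrt2/3$. Together with Theorem~\ref{thm:PSV}, this gives
\begin{equation}\label{eq:min}
\Es(s)\le E_s[\Phi_r]\qquad\text{for all }r,s\in(1/2,1].
\end{equation}

\subsection{Strategy of the proof}\label{ss:strategy}

Let $r<s$. By \eqref{eq:min}, strict decrease follows if $E_s[\Phi_r]<E_r[\Phi_r]$. The difference of these two energies is a positive multiple of the integral of $|\widehat{\Phi_r'}|^2$ against $|\xi|^{2s-2}-|\xi|^{2r-2}$. This multiplier changes sign at $|\xi|=1$, which is the obstacle identified in \cite{CGG}. Our main observation is that
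\[
|\xi|^{2s-2}-|\xi|^{2r-2}\le\frac{s-r}{r}\bigl(|\xi|^{2r}-1\bigr).
\]
The right-hand side also changes sign at $|\xi|=1$, but its integral is known. Indeed, differentiating \eqref{eq:layer} gives $((-\Delta)^r-1)\Phi_r'=-3\Phi_r^2\Phi_r'$, and the product of this function with $\Phi_r'$ is nonpositive.

The opposite comparison, between $E_r[\Phi_s]$ and $E_s[\Phi_s]$, uses only $|\widehat{\Phi_s'}|\le2$. It gives both continuity and the upper bound in \eqref{eq:pole}. The lower bound in \eqref{eq:pole} is a pointwise inequality in Fourier variables. At $s=1$, identity \eqref{eq:square} forces $\Phi_s\to\Phi_1$, and the expansion follows by dominated convergence.

The use of layers as competitors at other exponents comes from \cite[Section~2]{CGG}, as do the formulas \eqref{eq:linearized}, \eqref{eq:decay} and \eqref{eq:fourier} below. We include their short proofs. The monotonicity of the remainder in \eqref{eq:pole} is implicit in the splitting of $\Es'$ in \cite[Section~4]{CGG}. Identity \eqref{eq:key} is the familiar fact that the second variation vanishes on the translation mode.

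\smallskip
\noindent\textbf{Organization of the paper.} Continuity and strict decrease are proved in Section~\ref{sec:mono}. The two parts of Theorem~\ref{thm:asymp} are proved in Sections~\ref{sec:s1} and~\ref{sec:s12}, and the latter ends with the proof of Theorem~\ref{thm:mono}.

\section{Continuity and strict decrease of the energy}\label{sec:mono}

\subsection{The layer in Fourier variables}

For $s\in(1/2,1]$ the function $\Phi_s'$ is positive and even, and its integral is $2$. Therefore
\[
f_s:=\widehat{\Phi_s'}
\]
is continuous, real and even, and $|f_s|\le2$.

\begin{lemma}\label{lem:layer}
Let $s\in(1/2,1]$. Then
\begin{equation}\label{eq:decay}
|f_s(\xi)|\le\min\{2,\,4|\xi|^{-1}\}\qquad(\xi\ne0).
\end{equation}
Moreover $\Phi_s'\in L^2(\R)$ and, with absolutely convergent integrals,
\begin{equation}\label{eq:key}
\frac1\pi\int_0^\infty(\xi^{2s}-1)f_s(\xi)^2\,d\xi=-3\int_\R\Phi_s^2(\Phi_s')^2\,dx<0 .
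\end{equation}
\end{lemma}

\begin{proof}
Put $g:=(1-3\Phi_s^2)\Phi_s'$, so that $\|g\|_{L^1}\le4$. For $\varphi\in C_c^\infty(\R)$, equation \eqref{eq:layer} gives
\[
\int_\R g\varphi\,dx=-\int_\R\varphi'\,\fl\Phi_s\,dx=-\int_\R\Phi_s\,\fl\varphi'\,dx=\int_\R\Phi_s'\,\fl\varphi\,dx .
\]
For $s<1$, the middle equality is Fubini's theorem in \eqref{eq:def}, and the last one is an integration by parts, allowed because $\fl\varphi$ and its derivative are $O(|x|^{-1-2s})$. For $s=1$ both are integrations by parts. Thus $\fl\Phi_s'=g$ in the sense of distributions. Since $\Phi_s'$ and $g$ are integrable, this means that
\begin{equation}\label{eq:linearized}
|\xi|^{2s}f_s(\xi)=\widehat g(\xi)\qquad(\xi\in\R).
\end{equation}
Hence $|f_s(\xi)|\le4|\xi|^{-2s}\le4|\xi|^{-1}$ for $|\xi|\ge1$, and \eqref{eq:decay} follows because $|f_s|\le2$. In particular $f_s\in L^2$, so $\Phi_s'$ and $g$ belong to $L^2$. By \eqref{eq:linearized} and Plancherel's theorem,
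\[
\frac1{2\pi}\int_\R(|\xi|^{2s}-1)f_s^2\,d\xi=\frac1{2\pi}\int_\R(\widehat g-f_s)f_s\,d\xi=\int_\R(g-\Phi_s')\Phi_s'\,dx ,
\]
which is \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:fourier}
For all $r,s\in(1/2,1]$,
\begin{equation}\label{eq:fourier}
E_s[\Phi_r]=\frac1{2\pi}\int_0^\infty\xi^{2s-2}f_r(\xi)^2\,d\xi+\int_\R W(\Phi_r)\,dx<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The first integral is finite by \eqref{eq:decay}, and the second is at most $\Es(r)$. For $s=1$ the formula is Plancherel's theorem. Let $s<1$. Up to sign, $\Phi_r(\cdot+h)-\Phi_r$ is the convolution of $\Phi_r'$ with the indicator function of an interval of length $|h|$. Therefore
\[
\int_\R\bigl(\Phi_r(x+h)-\Phi_r(x)\bigr)^2dx=\frac2\pi\int_0^\infty\frac{1-\cos h\xi}{\xi^2}\,f_r(\xi)^2\,d\xi .
\]
Multiply by $\frac14\cs|h|^{-1-2s}$, integrate in $h$, and use Tonelli's theorem and \eqref{eq:def}.
\end{proof}

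\subsection{Comparison of two exponents}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:compare}
Let $1/2<r<s\le1$. Then
\begin{align}
\Es(s)&\le E_s[\Phi_r]\le\Es(r)-\frac{3(s-r)}{2r}\int_\R\Phi_r^2(\Phi_r')^2\,dx,\label{eq:down}\\
\Es(r)&\le E_r[\Phi_s]\le\Es(s)+\frac1{\pi(r-1/2)}-\frac1{\pi(s-1/2)}.\label{eq:up}
\end{align}
In particular, $\Es$ is strictly decreasing and locally Lipschitz on $(1/2,1]$.
\end{proposition}

\begin{proof}
The left-hand inequalities are \eqref{eq:min}. For every $\xi>0$ we have
\begin{equation}\label{eq:multiplier}
\xi^{2s-2}-\xi^{2r-2}=\xi^{2r-2}\bigl(\xi^{2(s-r)}-1\bigr)\le\xi^{2(s-r)}-1\le\frac{s-r}{r}\bigl(\xi^{2r}-1\bigr).
\end{equation}
The first inequality holds because $\xi^{2r-2}-1$ and $\xi^{2(s-r)}-1$ have opposite signs. The second is the concavity inequality $y^\theta-1\le\theta(y-1)$ with $y=\xi^{2r}$ and $\theta=(s-r)/r$, where $0<\theta<1$ because $r<s\le1<2r$. By \eqref{eq:fourier} and \eqref{eq:multiplier},
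\[
E_s[\Phi_r]-\Es(r)=\frac1{2\pi}\int_0^\infty(\xi^{2s-2}-\xi^{2r-2})f_r^2\,d\xi
\le\frac{s-r}{2\pi r}\int_0^\infty(\xi^{2r}-1)f_r^2\,d\xi .
\]
Identity \eqref{eq:key} at the exponent $r$ now gives \eqref{eq:down}.

The function $\xi^{2r-2}-\xi^{2s-2}$ is positive on $(0,1)$ and negative on $(1,\infty)$. Since $f_s^2\le4$,
\[
E_r[\Phi_s]-\Es(s)=\frac1{2\pi}\int_0^\infty(\xi^{2r-2}-\xi^{2s-2})f_s^2\,d\xi
\le\frac2\pi\int_0^1(\xi^{2r-2}-\xi^{2s-2})\,d\xi ,
\]
which is \eqref{eq:up}. The two estimates together yield
\[
0<\Es(r)-\Es(s)\le\frac1{\pi(r-1/2)}-\frac1{\pi(s-1/2)},
\]
and the last assertion follows.
\end{proof}

\begin{remark}
The sign in \eqref{eq:key} comes from the bound $W''\ge-1$, and some normalization of this kind is necessary. If $W$ is replaced by $\lambda W$, the layer becomes $\Phi_s(\lambda^{1/(2s)}x)$ and its energy becomes $\lambda^{1-1/(2s)}\Es(s)$. For large $\lambda$ this quantity is greater at $s=1$ than at $s=3/4$.
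\end{remark}

\section{The endpoint \texorpdfstring{$s=1$}{s=1}: first-order expansion}\label{sec:s1}

The expansion requires only the convergence of the layers, with no rate. This convergence is known \cite{CS1}, but here it follows quickly from \eqref{eq:square}.

\begin{lemma}\label{lem:conv}
For every $\xi\in\R$, $f_s(\xi)\to f_1(\xi)$ as $s\to1^-$.
\end{lemma}

\begin{proof}
Set $e_s:=\Phi_s'-(1-\Phi_s^2)/\sqrt2$. Inequality \eqref{eq:down}, applied to the exponents $s<1$, gives $E_1[\Phi_s]\le\Es(s)$. By \eqref{eq:square} and the continuity of $\Es$,
\[
\tfrac12\|e_s\|_{L^2}^2=E_1[\Phi_s]-\Es(1)\le\Es(s)-\Es(1)\longrightarrow0 .
\]
The difference $w:=\Phi_s-\Phi_1$ solves
\[
w'+aw=e_s,\qquad w(0)=0,\qquad\text{where }a:=(\Phi_s+\Phi_1)/\sqrt2 .
\]
Since $a\ge0$ on $[0,\infty)$, for $x\ge0$ we obtain
\[
|w(x)|=\Bigl|\int_0^x\exp\Bigl(-\int_y^xa\Bigr)e_s(y)\,dy\Bigr|\le\sqrt x\,\|e_s\|_{L^2}.
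\]
By oddness, $\Phi_s\to\Phi_1$ pointwise on $\R$. Thus the distribution functions of the probability measures $\frac12\Phi_s'\,dx$ converge to that of $\frac12\Phi_1'\,dx$. The measures therefore converge weakly, and their Fourier transforms converge pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}(i)]
Write $\eps:=1-s$ and $m_\eps(\xi):=(\xi^{-2\eps}-1)/\eps$. By \eqref{eq:min},
\[
E_s[\Phi_s]-E_1[\Phi_s]\le\Es(s)-\Es(1)\le E_s[\Phi_1]-E_1[\Phi_1].
\]
In view of \eqref{eq:fourier}, this reads
\[
\frac1{2\pi}\int_0^\infty m_\eps f_s^2\,d\xi\le\frac{\Es(s)-\Es(1)}{\eps}\le\frac1{2\pi}\int_0^\infty m_\eps f_1^2\,d\xi .
\]
As $\eps\to0$ we have $m_\eps(\xi)\to-2\log\xi$. For $\eps\le1/4$, the mean value theorem gives $|m_\eps(\xi)|\le2|\log\xi|\max\{1,\xi^{-1/2}\}$. By \eqref{eq:decay}, both integrands are then bounded by $8\xi^{-1/2}|\log\xi|$ on $(0,1)$ and by $32\xi^{-2}\log\xi$ on $(1,\infty)$. Lemma~\ref{lem:conv} and dominated convergence show that both sides tend to
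\[
-\frac1\pi\int_0^\infty f_1(\xi)^2\log\xi\,d\xi .
\]
This number is $\kappa_1$, because $\Phi_1'(x)=2^{-1/2}\cosh^{-2}(x/\sqrt2)$ has the Fourier transform $f_1(\xi)=\sqrt2\,\pi\xi/\sinh(\pi\xi/\sqrt2)$.
\end{proof}

\begin{remark}
The constant can be evaluated in closed form. Termwise integration of $\sinh^{-2}y=4\sum_{n\ge1}ne^{-2ny}$ gives, for $z>1$,
\[
I(z):=2\pi\int_0^\infty\frac{\xi^z\,d\xi}{\sinh^2(\pi\xi/\sqrt2)}=\frac{8\pi\,\Gamma(z+1)\,\zeta(z)}{(\sqrt2\,\pi)^{z+1}} .
\]
Hence, with $\gamma$ denoting Euler's constant,
\[
\kappa_1=-I'(2)=\frac{2\sqrt2}{3}\Bigl(\log(\sqrt2\,\pi)+\gamma-\frac32-\frac{\zeta'(2)}{\zeta(2)}\Bigr)=1.0733\ldots
\]
\end{remark}

\section{The endpoint \texorpdfstring{$s=1/2$}{s=1/2}: the pole}\label{sec:s12}

The pole comes from low frequencies, where $f_s$ is close to $f_s(0)=2$. The potential energy penalizes the deviation $2-f_s$, and this suffices to bound the remainder.

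\begin{proof}[Proof of Theorem~\ref{thm:asymp}(ii)]
Inequality \eqref{eq:up} states that $\Es(s)-\frac1{\pi(s-1/2)}$ is nondecreasing. Its value at $s=1$ is the upper bound in \eqref{eq:pole}.

For the lower bound, let $v:=\Phi_s-\sgn$ and $d:=2-f_s$. Since $\Phi_s(x)$ has the sign of $x$, we have almost everywhere
\[
W(\Phi_s)=\tfrac14(1-|\Phi_s|)^2(1+|\Phi_s|)^2\ge\tfrac14v^2 .
\]
In particular $v\in L^2(\R)$. Its distributional derivative is $\Phi_s'-2\delta_0$, so $i\xi\,\widehat v=-d$. Plancherel's theorem gives
\[
\int_\R W(\Phi_s)\,dx\ge\frac1{4\pi}\int_0^\infty\frac{d(\xi)^2}{\xi^2}\,d\xi .
\]
We insert this in \eqref{eq:fourier} and discard the frequencies $\xi>1$:
\[
\Es(s)\ge\frac1{2\pi}\int_0^1\Bigl(\xi^{2s-2}(2-d)^2+\frac{d^2}{2\xi^2}\Bigr)d\xi .
\]
Using $(2-d)^2\ge4-4d$ and completing the square, we find that for $0<\xi<1$ the integrand is at least
\[
4\xi^{2s-2}-8\xi^{4s-2}+\frac{(d-4\xi^{2s})^2}{2\xi^2}\;\ge\;4\xi^{2s-2}-8 .
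\]
Consequently
\[
\Es(s)\ge\frac1{2\pi}\Bigl(\frac4{2s-1}-8\Bigr)=\frac1{\pi(s-1/2)}-\frac4\pi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The function $\Es$ is well defined and finite by Section~\ref{ss:prelim}, and it is continuous and strictly decreasing by Proposition~\ref{prop:compare}. We have $\Es(1)=2\sqrt2/3$, and \eqref{eq:pole} shows that $\Es(s)\to+\infty$ as $s\to(1/2)^+$. The extension of $\Es$ is therefore a continuous decreasing bijection from the compact interval $[1/2,1]$ onto $[2\sqrt2/3,+\infty]$, and hence a homeomorphism.
\end{proof}

\end{document}
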